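\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Structure Theorem\\ for Almost Indiscernible Theories%
\thanks{Key words: indiscernible sets, superstability, algebraic closure, weight one types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{context}[thm]{Context}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{remnc}{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{R}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\Mons}{\mathfrak{M}}
\newcommand{\olka}{\bar{\kappa}}
\newcommand{\mub}{\bar{\mu}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

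\begin{document}
\maketitle

\begin{abstract}
Kucera and Pillay proved that, in an almost indiscernible theory, each
model containing a certain base model is the algebraic closure of that
base and an independent set of tuples of weight one. We give a short
proof, allowing as they do uncountable languages and infinite tuples.
The main observation is that the algebraic closure of two models
independent over the base is again a model, so that the decomposition
can be built one summand at a time. Neither $a$-prime models nor
nonmultidimensionality are used. The proof also gives more freedom in
the base: any model containing infinitely many of the indiscernibles
will do.
\end{abstract}

\tableofcontents

\section{Preliminaries}

This paper concerns a structure theorem that goes back to the work of
Baldwin and Shelah \cite{BS} on saturated free algebras. Pillay and
Sklinos \cite{PS} proved a corrected form of it for countable theories
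having an uncountable saturated model which is algebraic over an
indiscernible set of finite tuples. Kucera and Pillay \cite{KP} then
admitted uncountable languages and infinite tuples. Our aim is a simpler
proof of their main result, \cite[Theorem 2.10]{KP}.

The proofs in \cite{PS} and \cite{KP} share a plan, inherited from
\cite{BS}, and we know of no other. One shows that the theory is
superstable and nonmultidimensional, and that $a$-prime models over the
base are prime and minimal. One then splits a single member of the
indiscernible set into pieces of weight one
\cite[Propositions 2.8 and 2.9]{KP}. This is the technical step. The
pieces are chosen several times over, with the help of auxiliary
parameters which must then be pulled into the base, and this dictates how
saturated the base has to be. Finally, copies of the pieces are assembled
in a saturated extension of the given model, and the surplus is discarded.

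We do not split the indiscernibles at all. Let $B$ be the algebraic
closure of a countably infinite set of them. We prove three statements
about models containing $B$.
\begin{itemize}
\item The algebraic closure of two such models, independent over $B$, is
a model (Proposition \ref{sum}).
\item Each element of such a model lies in a submodel which it dominates
over $B$ (Proposition \ref{hull}).
\item If $M\subsetneq N$ are such models, some element of $N$ has weight
one over $B$ and is independent from $M$ over $B$
(Proposition \ref{next}).
\end{itemize}
The theorem follows by adding summands until the model is exhausted, much
as in the decomposition by Matlis \cite{Ma} of injective modules over a
noetherian ring. Each of the three statements has a short proof based on
permuting the indiscernibles. We also replace the Morley-style transfer of
saturation in \cite[Theorem 2.2(c)]{KP} by one application of
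stationarity.

Several ingredients are borrowed. The first part of the proof of
Proposition \ref{basic}, and the counting of types there, come from
\cite{PS,KP}. Lemma \ref{sep} adapts the description of forking in
saturated free algebras due to Pillay and Sklinos (see
\cite[Proposition 3.12]{KP}). The Tarski--Vaught argument in Proposition
\ref{sum} is the one used to discard the surplus in \cite{PS,KP}.
Minimizing a rank to obtain dominated models and regular types is a
classical method \cite{Sh,SB}, and Proposition \ref{next} is a case of
Shelah's three model lemma (compare \cite[Lemma 1.11]{KP}), which we
obtain directly from the indiscernibles. A related decomposition by
algebraic closure, for perfectly trivial stable theories without DOP, is
due to Hart, Pillay and Starchenko \cite{HPS}.

No result of \cite{BS,PS,KP} is assumed. We quote only the textbook facts
in Section \ref{facts}, for which see \cite[Chapter 1]{GST} or \cite{Sh}.

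\subsection{The definition}

Throughout, $T$ is a complete theory of infinite cardinality $\tau$. As in
\cite{KP}, elements, models and algebraic closures are taken in
$T^{\mathrm{eq}}$.

\begin{defn}\label{def}
Let $\mu\le\tau<\kappa$ be cardinals, with $\mu$ possibly finite. The
theory $T$ is \emph{$(\mu,\kappa)$-almost indiscernible} if some saturated
model of $T$ of cardinality $\kappa$ is the algebraic closure of an
indiscernible set $(e_\alpha:\alpha<\kappa)$ of $\mu$-tuples.
\end{defn}

Let $\mub$ be the least infinite cardinal greater than $\mu$. The base
model in \cite[Theorem 2.10]{KP} is
$M_{\mub}=\acl(e_\alpha:\alpha<\mub)$.

\subsection{Basic facts}\label{facts}

In any theory, an infinite indiscernible set over $A$ remains one over
$\acl(A)$. In a stable theory, $A\ind{E}C$ denotes forking independence.
We use its formal rules without comment: invariance, symmetry,
monotonicity, transitivity, extension, finite character, insensitivity to
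algebraic closure, and the equivalence of $A\ind{E}A$ with
$A\subseteq\acl(E)$.

\begin{fac}\label{stable}
Let $T$ be stable.
\begin{enumerate}
\item Types over a model $M$ are stationary. For $A\supseteq M$, we have
$C\ind{M}A$ if and only if $\tp(C/A)$ is finitely satisfiable in $M$.
\item For a finite tuple $a$ and a set $A$ there is $A_0\subseteq A$ with
$|A_0|\le\tau$ and $a\ind{A_0}A$. If $T$ is superstable, that is, stable
in all large cardinals, then $A_0$ can be taken finite.
\end{enumerate}
\end{fac}

\begin{fac}\label{rank}
Let $T$ be superstable. Shelah's rank $\rk=\rk^\infty$ assigns an ordinal
to each consistent formula with parameters, and is invariant under
automorphisms. For a finite tuple $a$, let $\rk(a/A)$ be the least rank of
a formula in $\tp(a/A)$. If $A\subseteq E$ then $\rk(a/E)\le\rk(a/A)$,
with equality exactly when $a\ind{A}E$.
\end{fac}

We say that $c$ \emph{dominates} $H$ over $A$ if $z\ind{A}c$ implies
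$z\ind{A}H$ for every tuple $z$. It suffices to consider finite $z$.

Let $p$ be a nonalgebraic stationary type over $A$, and let $E\supseteq A$
and $c\models p$ range over all pairs with $c\ind{A}E$. The type $p$ is
\emph{regular} if $c\ind{E}d$ whenever $\tp(d/E)$ is a forking extension
of $p$. It has \emph{weight one} if $b_1\ind{E}b_2$ implies that
$c\ind{E}b_1$ or $c\ind{E}b_2$. The latter definition applies to types of
infinite tuples as well.

\begin{fac}\label{weight}
Regular types have weight one \textup{\cite[Chapter 1, Lemma 4.5.3]{GST}}.
A stationary type has the same weight as each of its nonforking extensions.
\end{fac}

The following consequence of superstability will be used twice.

\begin{lemma}\label{noeth}
Let $T$ be superstable and $Y\subseteq\acl(Af)$, where $f$ is a tuple.
Then $Y\subseteq\acl(AY_0)$ for some $Y_0\subseteq Y$ which is finite if
$f$ is finite, and of size at most $|f|$ otherwise.
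\end{lemma}

\begin{proof}
Fact \ref{stable}(b), applied to each finite subtuple of $f$, gives
$Y_0\subseteq Y$ of the stated size with $f\ind{AY_0}Y$. Since
$Y\subseteq\acl(Af)$, we get $Y\ind{AY_0}Y$.
\end{proof}

\section{Almost indiscernible theories}

\begin{context}\label{ctx}
$T$ is $(\mu,\kappa)$-almost indiscernible. Fix an arbitrarily large
regular cardinal $\olka>\kappa$; \emph{small} means of size less than
$\olka$. In an elementary extension, prolong the set of Definition
\ref{def} to an indiscernible set $(e_\alpha:\alpha<\olka)$. For
$J\subseteq\olka$ put
\[
e_J=(e_\alpha:\alpha\in J),\qquad M_J=\acl(e_J),
\]
and let $B=M_\omega$ and $\Mons=M_{\olka}$.
\end{context}

Thus $M_\kappa$ is the given saturated model, and $|M_J|\le|J|+\tau$.

Suppose that a permutation $\sigma$ of $\olka$ fixes a small set $J$
pointwise. The $e_\alpha$ with $\alpha\notin J$ form an indiscernible set
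over $M_J$. So $e_\alpha\mapsto e_{\sigma\alpha}$ extends to an elementary
permutation of $\Mons$ which fixes $M_J$ pointwise and carries each $M_F$
onto $M_{\sigma F}$. To \emph{move $F$ into $K$ over $J$} is to apply such
a map with $\sigma F\subseteq K$.

\subsection{Basic facts}

\begin{prop}\label{basic}\leavevmode
\begin{enumerate}
\item $M_J$ is a model for every infinite $J$.
\item Let $J\cap K$ be infinite. For finite tuples $a\in M_J$ and
$b\in M_K$, the type $\tp(b/a)$ is realized in $M_{J\cap K}$. Hence
$M_J\ind{M_{J\cap K}}M_K$.
\item $\Mons$ is saturated, and $T$ is stable in every cardinal
$\lambda\ge\tau$. In particular $T$ is superstable.
\end{enumerate}
\end{prop}

\begin{proof}
Types in this proof have finitely many variables. Call a small set
$J\subseteq\olka$ \emph{good} if, for each infinite $K$ disjoint from $J$,
every type over $M_J$ is realized in $M_{J\cup K}$. Taking $K$ countable,
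we see that there are then at most $|J|+\tau$ types over $M_J$.

Every $J$ of size at most $\tau$ is good. Indeed, choose $J'\supseteq J$
of size $\kappa$. Then $M_{J'}$ is a copy of $M_\kappa$, so it realizes
any given type over $M_J$. The realization lies in $M_{J\cup F}$ for some
finite $F$ disjoint from $J$, and we move $F$ into $K$ over $J$.

This gives (a) by the Tarski--Vaught test: a consistent formula over $M_J$
is over $M_F$ for some finite $F\subseteq J$, and has a solution in $M_J$
because $F$ is good. It also shows that $T$ is $\tau$-stable, since any
set of size $\tau$ has a copy in $M_\kappa$, hence in some $M_J$ with
$|J|=\tau$.

For (b), choose finite $F\subseteq J$ and $G\subseteq K$ with $a\in M_F$
and $b\in M_G$. As $F\cap G\subseteq J\cap K$, we can move $G$ into
$J\cap K$ over $F$. The image of $b$ realizes $\tp(b/a)$. Independence
follows by Fact \ref{stable}(a).

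Now every small $J$ is good. For let $J$ be infinite, $K$ infinite and
disjoint from $J$, and $p$ a type over $M_J$. Choose an infinite
$J_0\subseteq J$ of size at most $\tau$ such that $p$ does not fork over
$M_{J_0}$. Some $b\in M_{J_0\cup K}$ realizes the restriction of $p$ to
$M_{J_0}$. By (b) we have $b\ind{M_{J_0}}M_J$, so $b$ realizes $p$ by
stationarity.

Every subset of $\Mons$ of size $\lambda$, where $\tau\le\lambda<\olka$,
lies in some $M_J$ with $|J|=\lambda$. So $\Mons$ is saturated and $T$ is
$\lambda$-stable. As $\olka$ was arbitrarily large, (c) follows.
\end{proof}

From now on $\Mons$ is our monster model. Parameter sets and index sets
are small, and a \emph{model} is a small elementary substructure of
$\Mons$.

\begin{lemma}\label{sep}
Suppose $A\ind{B}C$. After replacing $C$ by a conjugate over $BA$, we have
$A\subseteq M_J$ and $C\subseteq M_K$ for some $J,K$ with
$J\cap K=\omega$. In particular, if $a\ind{B}b$ with $a,b$ finite, then
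$\tp(b/a)$ is realized in $B$.
\end{lemma}

\begin{proof}
Choose $J,K\supseteq\omega$ with $A\subseteq M_J$ and $C\subseteq M_K$,
and move $K\setminus\omega$ into the complement of $J$ over $\omega$. The
image of $C$ has the same type as $C$ over $B$, and is independent from
$A$ over $B$ by Proposition \ref{basic}(b). By stationarity it has the
same type as $C$ over $BA$. The last assertion now follows from
Proposition \ref{basic}(b).
\end{proof}

\subsection{Structure}

We begin by showing that independent models can be added.

\begin{prop}\label{sum}
If $N_1,N_2\supseteq B$ are models and $N_1\ind{B}N_2$, then
$\acl(N_1N_2)$ is a model.
\end{prop}

\begin{proof}
\emph{Claim.} Let $M\subseteq A$ with $M$ a model. If $C\ind{M}A$ and
$\acl(AC)$ is a model, then so is $\acl(A)$.

A consistent formula $\varphi(x)$ over $\acl(A)$ has a solution in
$\acl(AC)$. So for some $\theta(x,y)$ over $A$ and some $n$, a tuple from
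$C$ satisfies
\[
\exists^{\le n}x\,\theta(x,y)\ \wedge\
\exists x\,\bigl(\theta(x,y)\wedge\varphi(x)\bigr).
\]
By finite satisfiability a tuple from $M$ does too. Thus $\varphi$ has a
solution in $\acl(A)$, which proves the claim.

By Lemma \ref{sep} we may assume that $N_1\subseteq M_J$ and
$N_2\subseteq M_K$ with $J\cap K=\omega$. Then $M_J\ind{B}M_K$, and
$\acl(M_JM_K)=M_{J\cup K}$ is a model. Apply the claim twice. Since
$M_J\ind{N_1}N_1M_K$, the set $\acl(N_1M_K)$ is a model. Since
$M_K\ind{N_2}N_1N_2$, so is $\acl(N_1N_2)$.
\end{proof}

Next we construct the summands.

\begin{prop}\label{hull}
Let $N\supseteq B$ be a model and $c\in N$. There is a model $H$ with
$Bc\subseteq H\subseteq N$ which $c$ dominates over $B$. Moreover
$H=\acl(Bd)$ for a tuple $d$ of length less than $\mub$.
\end{prop}

\begin{proof}
By finite character and Zorn's lemma, there is a maximal set $H$ with
$Bc\subseteq H\subseteq N$ which $c$ dominates over $B$. Given a
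consistent formula $\varphi(x)$ over $H$, choose a solution $b\in N$ with
$\rk(b/H)$ least. We show that $c$ dominates $Hb$ over $B$. Then $b\in H$,
and so $H$ is a model.

Let $z$ be finite with $z\ind{B}c$, so that $z\ind{B}H$. Take a formula
$\chi(x,h,z)$ in $\tp(b/Hz)$ of rank $\rk(b/Hz)$, where $h$ is a finite
tuple from $H$ that includes the parameters of $\varphi$. By Lemma
\ref{sep}, some $z'\in B$ realizes $\tp(z/h)$. Then
$\varphi(x)\wedge\chi(x,h,z')$ is a consistent formula over $H$, so it has
a solution $b'\in N$, and
\[
\rk(b/H)\le\rk(b'/H)\le\rk(\chi(x,h,z'))=\rk(b/Hz).
\]
Hence $b\ind{H}z$, and $z\ind{B}Hb$ as required.

For the last assertion, choose a finite $F$ disjoint from $\omega$ with
$c\in M_{\omega\cup F}$, and then $J\supseteq\omega$ disjoint from $F$
with $H\subseteq\acl(M_Je_F)$. Lemma \ref{noeth} gives a tuple $d$ from
$H$, of length less than $\mub$, with $H\subseteq\acl(M_Jd)$. Now
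$c\ind{B}M_J$ by Proposition \ref{basic}(b), so $H\ind{B}M_J$ by
domination. Thus $H\ind{Bd}M_Jd$, and therefore $H=\acl(Bd)$.
\end{proof}

It remains to find a new summand of weight one as long as the model is not
exhausted. The next lemma lets us trade rank over a large model for rank
over $B$.

\begin{lemma}\label{orbit}
Let $J\supseteq\omega$ and let $d$ be an element. There are
$d_1,\dots,d_n$ such that $d\in\acl(M_Jd_1\dots d_n)$ and
$\rk(d_i/B)\le\rk(d/M_J)$ for each $i$.
\end{lemma}

\begin{proof}
We have $d\in\acl(M_Jf)$ for a finite tuple $f$ of entries of the
$e_\alpha$ with $\alpha\notin J$. Let $\Gamma$ be the group of
automorphisms fixing $f$ pointwise and $M_J$ setwise, and let $Y$ be the
$\Gamma$-orbit of $d$. Then $Y\subseteq\acl(M_Jf)$, so Lemma \ref{noeth}
gives $y_1,\dots,y_n\in Y$ with $Y\subseteq\acl(M_Jy_1\dots y_n)$. Choose
a finite $F\subseteq J$ such that, for all $i$,
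\[
\rk(y_i/M_F)=\rk(y_i/M_J)=\rk(d/M_J).
\]
Some permutation of $\olka$ supported in $J$ carries $F$ into $\omega$. It
induces $g\in\Gamma$ with $gM_F\subseteq B$. Put $d_i=gy_i$. Then
$\rk(d_i/B)\le\rk(y_i/M_F)$, and
$d\in Y=gY\subseteq\acl(M_Jd_1\dots d_n)$.
\end{proof}

\begin{prop}\label{next}
Let $B\subseteq M\subsetneq N$ be models. There is $c\in N\setminus M$
such that $c\ind{B}M$ and $\tp(c/B)$ has weight one.
\end{prop}

\begin{proof}
Choose $c\in N\setminus M$ with $\rho=\rk(c/B)$ least, and let
$p=\tp(c/M)$.

\medskip\noindent
\emph{Claim.} Let $E\supseteq M$, and let $c'\models p$ with
$c'\ind{M}E$. Then $c'\ind{M}Ed$ in each of the following cases:
\begin{enumerate}
\item $d=(d_1,\dots,d_n)$ and $\rk(d_i/B)<\rho$ for all $i$;
\item $d$ is an element and $\rk(d/E)<\rho$.
\end{enumerate}

In case (a) we may assume that $c'=c$, by an automorphism over $M$. Each
$d_i$ satisfies a formula over $B$ of rank less than $\rho$. Let
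$\psi(y_1,\dots,y_n)$ be the conjunction of these formulas. By the choice
of $\rho$, every solution of $\psi$ in $N$ lies in $M$. Suppose that
$\chi(a,d,c)$ holds, where $a\in E$ and $\chi$ is over $M$. Since
$E\ind{M}c$, there is $m\in M$ such that $\psi(y)\wedge\chi(m,y,c)$ is
consistent. This formula has a solution in $N$, hence in $M$. So
$\tp(Ed/Mc)$ is finitely satisfiable in $M$, as required.

In case (b) choose $J\supseteq\omega$ with $E\subseteq M_J$. Replacing
$c'd$ by a conjugate over $E$, we may assume that $c'\ind{E}M_J$, so that
$c'\ind{M}M_J$. By Lemma \ref{orbit}, $d\in\acl(M_Jd_1\dots d_n)$ with
$\rk(d_i/B)<\rho$ for all $i$. Case (a) gives
$c'\ind{M}M_Jd_1\dots d_n$, and so $c'\ind{M}Ed$. This proves the claim.

\medskip
If $\rk(c/M)<\rho$, then (b) with $E=M$ and $c'=d=c$ gives $c\ind{M}c$,
contrary to $c\notin M$. So $\rk(c/M)=\rho$, that is, $c\ind{B}M$. Every
forking extension of $p$ has rank less than $\rho$, so (b) also shows that
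$p$ is regular. Now apply Fact \ref{weight}.
\end{proof}

\begin{thm}\label{main}
Let $T$ be $(\mu,\kappa)$-almost indiscernible, and let
$M_\omega\subseteq M\subseteq N$ be models. Then $N$ is the algebraic
closure of $M$ and an $M$-independent set $D$ of tuples, each of which has
weight one over $M$. Each tuple in $D$ can be taken to have length less
than $\mub$, and to be independent from $M$ over $M_\omega$.
\end{thm}

\begin{proof}
We choose tuples $d_i$ from $N$ by recursion, so that each
$N_i=\acl(M,(d_j)_{j<i})$ is a model. This holds for $N_0=M$, and it is
preserved at limits because the $N_i$ form a continuous chain.

Suppose $N_i\neq N$. Proposition \ref{next} gives $c\in N\setminus N_i$,
of weight one over $B$, with $c\ind{B}N_i$. Proposition \ref{hull} gives a
model $H=\acl(Bd_i)\subseteq N$, with $d_i$ of length less than $\mub$,
which contains $c$ and is dominated by $c$ over $B$. By domination
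$H\ind{B}N_i$. So $N_{i+1}=\acl(N_iH)$ is a model by Proposition
\ref{sum}.

The tuples $c$ and $d_i$ are independent over $B$ from exactly the same
sets. Hence $\tp(d_i/B)$ has weight one, and so does its nonforking
extension $\tp(d_i/M)$.

The chain increases strictly, so $N_\delta=N$ for some $\delta$. Put
$D=\{d_i:i<\delta\}$. This set is independent over $M$, because
$d_i\ind{B}N_i$ for every $i$.
\end{proof}

Taking $M=M_{\mub}$ gives the theorem of Kucera and Pillay.

\begin{cor}[{\cite[Theorem 2.10]{KP}}]
Every model $N\supseteq M_{\mub}$ has the form $\acl(M_{\mub}D)$, where
$D$ is independent over $M_{\mub}$ and consists of tuples whose types over
$M_{\mub}$ have weight one.
\end{cor}

\begin{remnc}
A finite tuple is a single imaginary element, and entries may be repeated,
so the members of $D$ can be written as $\mu$-tuples. The splitting of one
indiscernible into independent pieces of weight one, on which the earlier
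proofs depend, is now the special case $N=M_{\mub+1}$.
\end{remnc}

Proposition \ref{sum} can fail for theories that are not almost
indiscernible, even for uncountably categorical ones.

\begin{exm}
The theory in \cite[Example 1.4]{KP} describes an infinite vector space
$V$ over $\mathbb{F}_2$ and a surjection $X\to V$ whose fibres are
principal homogeneous spaces for $V$. Let $N_1,N_2$ be proper elementary
extensions of a model $M$, independent over $M$. Choose vectors
$v_i\in N_i\setminus M$. Then $v_1+v_2$ lies in neither $N_1$ nor $N_2$,
so translating the fibre above it is an automorphism over $N_1N_2$. Thus
$\acl(N_1N_2)$ contains $v_1+v_2$ but no point of its fibre, and is not a
model.
\end{exm}

\section{Questions and open problems}

Our argument needs infinitely many indiscernibles in the base, so that
finite sets of parameters can be moved into it. We have not determined
whether the conclusion needs them.

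\begin{question}
Let $M\subseteq N$ be arbitrary models of an almost indiscernible theory.
Must $N$ be the algebraic closure of $M$ and an $M$-independent set of
tuples of weight one over $M$?
\end{question}

\end{document}
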